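\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DMO}{\mathrm{DMO}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\Wo}{\mathring{W}^1_2}

\begin{document}

\title[Oblique derivative problem]{Necessary and sufficient conditions for the $C^2$ estimate for the oblique derivative problem}
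\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-divergence form elliptic equations with mean Dini coefficients and an oblique boundary condition in an arbitrary bounded Lipschitz domain. We give necessary and sufficient conditions, in terms of one positive solution of a Dirichlet problem, for all strong solutions to have bounded, or continuous, second derivatives up to the boundary. In convex domains, and more generally under a one-sided Dini condition, the second derivatives are always bounded. They are continuous for all data exactly when the half-Laplacian of the function representing the boundary is continuous with values in the extended real line. This contains the theorem of Dong and Li for $C^{1,\mathrm{Dini}}$ domains, and also covers $C^{1,\DMO}$ domains and convex polytopes.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

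Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded Lipschitz domain, with no restriction on the Lipschitz constant. This paper is about the regularity of strong solutions $u\in W^2_2(\Omega)$ of
\begin{equation}\label{eq-main}
\begin{cases}
Lu:=-a_{ij}D_{ij}u+b_iD_iu+cu=f&\text{in }\Omega,\\
Bu:=\beta_0u+\beta_iD_iu=g&\text{on }\p\Omega.
\end{cases}
\end{equation}
The matrix $A=(a_{ij})$ is symmetric, bounded, and uniformly elliptic. The field $\beta=(\beta_1,\dots,\beta_d)$ is oblique: $\beta\cdot n\le-\delta<0$ a.e.\ on $\p\Omega$, where $n$ is the outer unit normal. We ask for which domains the solutions belong to $C^2(\oO)$.

Dong and Kim \cite{DK} proved interior $C^2$ regularity when the coefficients and $f$ have Dini mean oscillation. At the boundary, Lieberman and Safonov had shown that the $C^{2,\alpha}$ theory of \eqref{eq-main} requires only a $C^{1,\alpha}$ domain; see \cite{Lbook,Sa}. For coefficients of Dini mean oscillation, Dong, Lee, and Kim \cite{DLK} obtained $u\in C^2(\oO)$ under a double Dini condition on the boundary. Dong and Li \cite{DL} reduced the assumptions to $\p\Omega,\beta_0,\beta,g\in C^{1,\mathrm{Dini}}$, and suggested that this might be optimal. We know of no improvement of their theorem. In general Lipschitz domains there are results on the continuity of $Du$ \cite{L02}, but $D^2u$ can blow up at a reentrant corner \cite{DLp}. Edelen and Li \cite{EL} recently proved $C^2$ regularity for the Neumann problem in non-obtuse polyhedra. That is a different problem, since its vector field jumps across the edges.

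More is known about the gradient in the Dirichlet problem. Solutions in convex domains are differentiable at the boundary \cite{LW}, and in such domains a Dini condition is necessary and sufficient for the Hopf--Oleinik lemma \cite{AN}. Lipschitz estimates hold under an exterior Dini condition of Reifenberg type \cite{LXZ}, and growth estimates in $C^1$ domains are given in \cite{TL}. Domains of class $C^{1,\DMO}$ were introduced by Dong, Jeon, and Vita \cite{DJV} for equations in divergence form.

Here we determine exactly when the $C^2$ estimate for \eqref{eq-main} holds. Write $\Omega_r(x)=\Omega\cap B_r(x)$ and $\rho(x)=\dist(x,\p\Omega)$, and let $(f)_E$ be the average of $f$ over $E$. By a \emph{Dini function} we mean a function $\theta\ge0$ on $(0,1]$ with $\int_0^1\theta(r)\,dr/r<\infty$ and $\theta(s)\le C\theta(r)$ for $r/2\le s\le r$. The last property is automatic for the moduli $\omega_f$ and $\omega_\Omega$ below. Put
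\[
\omega_f(r):=\sup_{x\in\oO}\big(|f-(f)_{\Omega_r(x)}|\big)_{\Omega_r(x)},\qquad
\|f\|_{\DMO}:=\|f\|_{L_\infty}+\int_0^1\frac{\omega_f(r)}r\,dr.
\]
The Banach space $\DMO$ so defined embeds in $C(\oO)$ \cite{Sp}. The space $C^{1,\DMO}$ consists of all $g\in C^1(\oO)$ with $Dg\in\DMO$. It is strictly larger than $C^{1,\mathrm{Dini}}$. \emph{Throughout the paper we assume}
\[
a_{ij},\,b_i,\,c\in\DMO,\qquad \beta_0,\,\beta\in C^{1,\DMO}.
\]

\begin{definition}
Problem \eqref{eq-main} is \emph{$C^2$-regular} if every strong solution $u\in W^2_2(\Omega)$ with $f\in\DMO$ and $g\in C^{1,\DMO}$ belongs to $C^2(\oO)$. It is \emph{$C^{1,1}$-regular} if every such solution belongs to $W^2_\infty(\Omega)$.
\end{definition}

By the closed graph theorem, either property implies the estimate
\begin{equation}\label{est-closed}
\|u\|_{W^2_\infty}\le C\big(\|u\|_{W^2_2}+\|f\|_{\DMO}+\|g\|_{C^{1,\DMO}}\big).
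\end{equation}

Our criterion involves one auxiliary function. Fix a symmetric, bounded, uniformly elliptic matrix $\tA\in C^\infty(\Omega)$ such that, for some Dini function $\theta$,
\begin{equation}\label{eq-tA}
\big(|A-\tA(x)|\big)_{B_{\rho(x)/2}(x)}+\rho(x)|D\tA(x)|+\rho(x)^2|D^2\tA(x)|\le\theta(\rho(x)).
\end{equation}
Such a matrix always exists (Section \ref{sec-Whitney}), and one may take $\tA=A$ if $A\in C^\infty(\oO)$. Let $\cA:=-\dv(\tA D\,\cdot)$. Fix $G\in C^\infty(\Omega)\cap C(\oO)$ with
\[
G>0\ \text{ in }\Omega,\qquad G=0\ \text{ on }\p\Omega,\qquad \cA G=0\ \text{ near }\p\Omega,
\]
for instance a Green function of $\cA$ smoothed near its pole. By obliqueness there is $r_0>0$ such that $x+t\beta(y)\in\oO$ and
\begin{equation}\label{eq-ray}
C^{-1}(\rho(x)+t)\le\rho(x+t\beta(y))\le C(\rho(x)+t)
\end{equation}
whenever $x,y\in\oO$ and $\rho(x),|x-y|,t\in[0,r_0]$. Indeed, where $\Omega=\{x_d>\varphi(x')\}$, the function $x_d-\varphi(x')$ increases at a definite rate in the direction $\beta(y)$. For $x$ in the layer $\cN:=\{x\in\Omega:\rho(x)\le r_0\}$ and $0\le t\le r_0$, set
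\[
x_t:=x+t\beta(x),\qquad H(x,t):=\int_0^tD^2G(x_s)\,ds.
\]

\begin{theorem}\label{thm-main}
Let $\Omega$ be a bounded Lipschitz domain. Problem \eqref{eq-main} is $C^{1,1}$-regular if and only if
\begin{equation}\label{H1}\tag{H1}
|H(x,t)|\le C\,\frac{G(x_t)}{\rho(x_t)}\qquad\text{for some $C$ and all }x\in\cN,\ 0<t\le r_0.
\end{equation}
It is $C^2$-regular if and only if \eqref{H1} holds and
\begin{equation}\label{H2}\tag{H2}
\lim_{t\to0}\,\sup_{x\in\cN}|H(x,t)|=0.
\end{equation}
\end{theorem}

In the plane the conditions simplify, and they do not depend on $B$. Put
\[
m(x,r):=r^{-1}\sup_{\Omega_r(x)}G.
\]

\begin{corollary}\label{cor-plane}
Let $d=2$. Problem \eqref{eq-main} is $C^{1,1}$-regular if and only if
\begin{equation}\label{M}\tag{M}
m(x,r)\le C\,m(x,R)\qquad\text{for some $C$ and all }x\in\p\Omega,\ 0<r\le R\le1.
\end{equation}
It is $C^2$-regular if and only if \eqref{M} holds and $G\in C^1(\oO)$.
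\end{corollary}

No criterion valid for all Lipschitz domains can depend on the domain alone. Example \ref{ex-cone} gives a domain in which the problem is $C^2$-regular for one operator with constant coefficients, and not even $C^{1,1}$-regular for another. Under a one-sided condition, however, the answer is purely geometric.

\begin{definition}
We call $\Omega$ \emph{Dini-convex} if
\[
\omega_\Omega(r):=\sup_{x\in\p\Omega}\ \inf_{|\nu|=1}\ \sup_{y\in\Omega_r(x)}\frac{\nu\cdot(y-x)}r
\]
is a Dini function.
\end{definition}

This is quasiconvexity in the sense of \cite{JLW,ZZ} with a Dini modulus; compare also \cite{LXZ}. Convex domains, domains with a uniform exterior ball condition, and $C^{1,\DMO}$ domains are Dini-convex. If a Dini-convex domain is given near a boundary point by $x_d>\varphi(x')$ with $\varphi$ Lipschitz, we set
\[
J_\varphi(x'):=\int_{\{h\in\bR^{d-1}:\,|h|<s_0\}}\frac{\varphi(x'+h)+\varphi(x'-h)-2\varphi(x')}{|h|^d}\,dh\in(-\infty,+\infty].
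\]
The negative part of the integrand is integrable by \eqref{eq-convex} below. Up to a positive factor, $J_\varphi$ is a truncation of $-(-\Delta)^{1/2}\varphi$. Changing the small number $s_0$ changes it by a continuous function.

\begin{theorem}\label{thm-convex}
Let $\Omega$ be a bounded Dini-convex Lipschitz domain. Then \eqref{eq-main} is $C^{1,1}$-regular. It is $C^2$-regular if and only if, for each $x_0\in\p\Omega$ and for one (equivalently, every) representation $\varphi$ near $x_0$, the function $J_\varphi$ is continuous at $x_0'$ as a map into $(-\infty,+\infty]$.
\end{theorem}

\begin{corollary}\label{cor-examples}
Suppose that near each boundary point $\Omega=\{x_d>\max_k\varphi_k(x')\}$ for finitely many $\varphi_k\in C^{1,\DMO}$, and that for $k\ne l$ we have $D\varphi_k\ne D\varphi_l$ wherever $\varphi_k=\varphi_l$. Then \eqref{eq-main} is $C^2$-regular. In particular, this holds in $C^{1,\DMO}$ domains and in convex polytopes.
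\end{corollary}

\begin{remark}
Corollary \ref{cor-examples} contains the main theorem of \cite{DL}, and weakens its hypotheses on each of $\p\Omega$, $\beta_0$, $\beta$, and $g$. On the other hand, $C^2$-regularity fails in some convex $C^1$ domains (Example \ref{ex-plane}). We do not treat the fully nonlinear equations that are also considered in \cite{DL}.
\end{remark}

The proofs start from the classical observation that $Bu-g$ solves a Dirichlet problem. As in the extension arguments of \cite{Sa,DLp}, we return to $u$ by integrating in the oblique direction. We do not flatten the boundary. Instead we expand a smoothed version of $Bu-g$ over Whitney balls, and compare each term with $G$ by the boundary Harnack principle. Sections \ref{sec-prelim} and \ref{sec-red} prepare this argument. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorem \ref{thm-convex} in Section \ref{sec-convex}.

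\section{Preliminary}\label{sec-prelim}

After a dilation, $\operatorname{diam}\Omega\le1/2$. Constants in $\lesssim$ and $\simeq$ may depend on $\Omega$, $L$, $B$, $\tA$, $G$, and the objects fixed in Section \ref{sec-Whitney}. They never depend on points, radii, or indices. When a hypothesis contains an implicit constant, the conclusion may depend on it. We write $A:X=a_{ij}X_{ij}$.

\subsection{Dini functions and Whitney balls}\label{sec-Whitney}
Let $\theta_*$ be the sum of the function in \eqref{eq-tA}, the mean oscillations of $A,b,c,D\beta_0,D\beta$, and finitely many other Dini functions to be specified when needed. Put
\[
\omega(r):=r^{1/4}+\int_0^1\min\Big\{\frac rt,\frac tr\Big\}^{1/4}\theta_*(t)\,\frac{dt}t,\qquad \sigma(r):=\int_0^r\frac{\omega(t)}t\,dt.
\]
Then $\sigma$ is finite, $r+\theta_*(r)\lesssim\omega(r)\lesssim\sigma(r)$ for $r\le1/2$, and
\begin{equation}\label{eq-slow}
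\omega(s)\le\max\{s/r,r/s\}^{1/4}\,\omega(r).
\end{equation}

Fix $\epsi_0\in(0,1/100]$. Choose balls $Q_j=B_{r_j}(z_j)$ with $r_j=\epsi_0\rho(z_j)$ such that the $\frac14Q_j$ cover $\Omega$ and the $\frac1{20}Q_j$ are disjoint. The balls $B_{\rho(z_j)/2}(z_j)$ have bounded overlap. Take a partition of unity $0\le\chi_j\in C_c^\infty(\frac12Q_j)$ with $\chi_j\gtrsim1$ on $\frac14Q_j$ and $|D^k\chi_j|\lesssim r_j^{-k}$. Note that $\sum_j\chi_j(A)_{Q_j}$ satisfies \eqref{eq-tA} with $\theta=C\omega_A$. For $x\in\oO$ let
\[
R_j(x):=|x-z_j|+\rho(z_j)\ge\rho(x),\qquad K_j(x):=\big(r_j/R_j(x)\big)^d.
\]
For $x\in\cN$ and $t\le r_0$, \eqref{eq-ray} gives
\begin{equation}\label{eq-time}
R_j(x_t)\simeq R_j(x)+t,\qquad |\{s\in[0,t]:x_s\in Q_j\}|\lesssim K_j(x)\min\{t,r_j\}.
\end{equation}
The second bound holds because $x_s\in Q_j$ forces $R_j(x)+s\simeq r_j$.

\begin{lemma}\label{lem-sums}
For $x\in\oO$ and $0<s\le1$,
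\begin{gather}
\sum_{r_j\le s}\omega(r_j)K_j(x)\lesssim\sigma(s),\qquad \sum_jr_j^{-1/2}K_j(x)\lesssim\rho(x)^{-1/2},\label{sum1}\\
\sum_{R_j(x)\le s}\omega(r_j)^2r_j^d\lesssim\omega(s)^2s^d.\label{sum2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, there are at most $C(R/\tau)^{d-1}$ indices with $\tau/2<r_j\le\tau$ and $R_j(x)\le R$. There are none unless $R\gtrsim\tau+\rho(x)$. Summing over dyadic $R$ gives $\sum_{\tau/2<r_j\le\tau}K_j(x)\lesssim\tau/(\tau+\rho(x))$, and summing over dyadic $\tau$ gives \eqref{sum1}. The left side of \eqref{sum2} is at most $C\sum_{\tau\le s}\omega(\tau)^2\tau s^{d-1}$ with $\tau$ dyadic, and we apply \eqref{eq-slow}.
\end{proof}

\subsection{Estimates for the Dirichlet problem}
We use Hardy's inequality $\|v/\rho\|_{L_2}\lesssim\|Dv\|_{L_2}$ on $\Wo(\Omega)$. We also use the Carleson estimate and the boundary Harnack principle in the following form; see \cite{CFMS,JK} and \cite[Section 1.3]{Ke}. There are $\alpha,\kappa\in(0,1/2)$ with this property. Let $x_0\in\p\Omega$, let $R$ be small, and let $w,w'$ be positive solutions of $\cA w=0$ in $\Omega_R(x_0)$ that vanish continuously on $\p\Omega\cap B_R(x_0)$. Then for $x,y,z\in\Omega_{2\kappa R}(x_0)$ with $\rho(z)\simeq R$,
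\begin{equation}\label{BHP}
w(x)\lesssim\Big(\frac{\rho(x)}R\Big)^\alpha w(z),\qquad
\Big|\frac{w(x)}{w'(x)}-\frac{w(y)}{w'(y)}\Big|\lesssim\Big(\frac{|x-y|}R\Big)^\alpha\frac{w(y)}{w'(y)}.
\end{equation}
By \eqref{eq-tA}, the interior Schauder estimates for $\cA$ are scale invariant on the balls $B_{\rho(x)/2}(x)$. With the notation
\[
\cD q:=\rho|Dq|+\rho^2|D^2q|,
\]
they give $\cD G\lesssim G$ in $\Omega$. If $q=w/G$, then applying them to $w-q(x)G$ gives
\begin{equation}\label{BHP2}
\cD q\lesssim(\rho/R)^\alpha q\quad\text{in }\Omega_{\kappa R}(x_0).
\end{equation}

Put $m(y):=G(y)/\rho(y)$. For $x\in\oO$ and $\rho(x)\lesssim r\le R\lesssim1$ we have
\begin{gather}
m(x,r)\simeq m(y)\quad\text{if }|y-x|\lesssim r\simeq\rho(y),\label{m1}\\
m(x,r)\lesssim(R/r)^{1-\alpha}m(x,R),\qquad \int_{\Omega_r(x)}m(y)^2\,dy\lesssim r^dm(x,r)^2.\label{m2}
\end{gather}
The first two bounds follow from \eqref{BHP} and Harnack chains. The third follows from Hardy's inequality for a cutoff of $G$ and Caccioppoli's inequality. By \eqref{m1}, $m(x,r)$ changes by a bounded factor when $r$ does, or when $x$ moves by $O(r)$. In particular, \eqref{M} is equivalent to the same inequality for all $x\in\oO$ and $\rho(x)\lesssim r\le R\lesssim1$.

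Let $W_j\in\Wo(\Omega)$ solve $\cA W_j=\chi_j/r_j$, and put $P_j:=W_j/G$. By \eqref{BHP}, $P_j\in C(\oO)$. The next lemma is a version of Bogdan's estimate for the Green function \cite{Bo}.

\begin{lemma}\label{lem-P}
For $x\in\oO$,
\begin{equation}\label{eq-P}
P_j(x)\simeq K_j(x)\,\frac{m(z_j)}{m(x,R_j(x))^2}.
\end{equation}
Consequently, for any numbers $\epsi_j\ge0$ and $t\lesssim1$,
\begin{equation}\label{eq-shell}
\sum_{t/2<R_j(x)\le t}\epsi_jP_j(x)\lesssim\frac1{m(x,t)}\Big(t^{-d}\sum_{R_j(x)\le t}\epsi_j^2r_j^d\Big)^{1/2}.
\end{equation}
If \eqref{M} holds, then
\begin{equation}\label{eq-PM}
P_j(x)\lesssim K_j(x)/m(x,R_j(x)).
\end{equation}
\end{lemma}

\begin{proof}
The energy estimate and Hardy's inequality give $\|W_j/\rho\|_{L_2}\lesssim r_j^{d/2}$. Hence $W_j\lesssim r_j$ on $2Q_j$ by local boundedness. Also
\[
r_j^{d-1}\lesssim\int\chi_j^2/r_j=\int W_j\,\cA\chi_j\lesssim r_j^{-2}\int_{Q_j}W_j,
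\]
so the weak Harnack inequality yields $W_j\simeq r_j$ on $2Q_j$. Thus $W_j$ satisfies Harnack's inequality along every Harnack chain, whether or not the chain meets $Q_j$. It follows that
\begin{equation}\label{eq-PP}
P_j(x)\simeq P_j(y)\quad\text{if }|y-x|\lesssim R_j(x)\simeq\rho(y).
\end{equation}
Indeed, if $\rho(x)/R_j(x)$ is bounded below, this is Harnack's inequality. If this ratio is small, let $x_0$ be a boundary point nearest to $x$. Then $\dist(x_0,Q_j)\gtrsim R_j(x)$, and we first apply \eqref{BHP} at $x_0$ with $R\simeq R_j(x)$.

Choose $i$ with $|z_i-x|\lesssim R_j(x)\simeq r_i$. Then $R_i(z_j)\simeq r_i$, so \eqref{eq-PP} gives $P_j(x)\simeq P_j(z_i)$ and $P_i(z_j)\simeq P_i(z_i)\simeq1/m(z_i)$. By the symmetry of $\cA$ we have $\int W_j\chi_i/r_i=\int W_i\chi_j/r_j$, whence
\[
r_i^d\,m(z_i)P_j(z_i)\simeq r_j^d\,m(z_j)P_i(z_j).
\]
This proves \eqref{eq-P}. Estimate \eqref{eq-shell} follows by the Cauchy--Schwarz inequality and \eqref{m2}. Under \eqref{M} we have $m(z_j)\lesssim m(x,R_j(x))$, which gives \eqref{eq-PM}.
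\end{proof}

\begin{lemma}\label{lem-exp}
Let $h\in C^\infty(\Omega)$, and let $\epsi_j\ge\sup_{Q_j}(r_j|h|+r_j^2|Dh|)$ satisfy $\sum_j\epsi_j^2r_j^d<\infty$. Let $v,v_j\in\Wo(\Omega)$ solve $\cA v=h$ and $\cA v_j=\chi_jh$. Then $v=\sum_jv_j$ in $C^2_{\rm loc}(\Omega)$. The functions $q_j:=v_j/G$ are continuous on $\oO$, and
\begin{equation}\label{eq-qj}
|q_j|\le\epsi_jP_j,\qquad \cD q_j\lesssim\epsi_j(\rho/R_j)^\alpha P_j\quad\text{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho h\in L_2$, the series converges in $\Wo$ by Hardy's inequality, and then in $C^2_{\rm loc}$ by interior estimates. The maximum principle gives $|v_j|\le\epsi_jW_j$. Where $\rho/R_j$ is bounded below, the bound on $\cD q_j$ is the interior Schauder estimate, because $W_j\simeq r_j$ on $Q_j$. Where $\rho/R_j$ is small, apply \eqref{BHP} and \eqref{BHP2} to the positive solutions $W_j$ and $v_j+2\epsi_jW_j$, as in the proof of \eqref{eq-PP}. This also gives the continuity of $q_j$.
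\end{proof}

We shall verify \eqref{M} twice by means of the following observation.

\begin{lemma}\label{lem-absorb}
Suppose that $\theta(R)\to0$ as $R\to0$, and that for all $x_0\in\p\Omega$, all small $R$, and $0<r\le\kappa R$,
\[
\frac1{m(x_0,R)}\lesssim\frac1{m(x_0,r)}+\theta(R)\sup_{r\le t\le R}\frac1{m(x_0,t)}.
\]
Then \eqref{M} holds.
\end{lemma}

\begin{proof}
By \eqref{m1} the inequality holds for all $r\le R$. Take the supremum over $R\in[r,R_*]$, with $R_*$ fixed and so small that the last term can be absorbed. Radii above $R_*$ are handled by \eqref{m1}.
\end{proof}

\subsection{Integrals along oblique rays}
For $x\in\cN$, $0<t\le r_0$, and $v\in C^2(\Omega)$, let
\[
H_v(x,t):=\int_0^tD^2v(x_s)\,ds,\qquad Z(x):=\sup_{0<t\le r_0}\frac{|H(x,t)|}{m(x_t)}.
\]
The number $Z(x)$ is finite for each $x$, and \eqref{H1} says that $Z$ is bounded.

\begin{lemma}\label{lem-ray}
Assume \eqref{M}, and let $v_j$ be as in Lemma \ref{lem-exp}.
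\begin{enumerate}[\rm(a)]
\item If $v=qG$ and $\cD q\le a\rho^\alpha$ on the segment $[x,x_t]$, then
\[
|H_v(x,t)-q(x)H(x,t)|\lesssim at^\alpha m(x_t).
\]
\item If $t\le R_j(x)$, then
\[
|H_{v_j}(x,t)|\lesssim\epsi_jK_j(x)\Big(\frac{|H(x,t)|}{m(x,R_j(x))}+\frac{t^\alpha}{R_j(x)^\alpha}\Big).
\]
\item For all $t\le r_0$ we have $|H_{v_j}(x,t)|\lesssim\epsi_jK_j(x)(1+Z(x))$.
\item For every $R_*>0$,
\[
Z(x)\le C(R_*)+C\sup_{t:\ \rho(x)+t\le R_*}|H(x,t)|/m(x_t).
\]
Here the second constant is independent of $R_*$, and an empty supremum is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{M}, $m(x_s)\lesssim m(x_t)$ for $s\le t$.

(a) Since $\rho(x_s)\gtrsim s$, we have $|q(x_s)-q(x)|\lesssim as^\alpha$. The product rule and $\cD G\lesssim G$ give $|D^2(v-q(x)G)(x_s)|\lesssim as^{\alpha-1}m(x_s)$. Integrate in $s$.

(b) On the segment, $R_j\simeq R_j(x)$ and $P_j\lesssim K_j(x)/m(x,R_j(x))$. Moreover $m(x_t)\lesssim m(x,R_j(x))$. Now apply (a) and \eqref{eq-qj}.

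(c) Use (b) up to the time $\min\{t,R_j(x)\}$. For $s\ge R_j(x)$ we have $R_j(x_s)\simeq\rho(x_s)\simeq s$. Hence \eqref{eq-qj} and \eqref{eq-PM} give $|D^2v_j(x_s)|\lesssim\epsi_jr_j^ds^{-d-1}$, and the integral of this over $s\ge R_j(x)$ is at most $C\epsi_jK_j(x)$.

(d) Split the integral where $\rho(x)+s=R_*$. Beyond this point $|D^2G|$ and $1/m$ are bounded in terms of $R_*$.
\end{proof}

\section{Reduction to a Dirichlet Problem}\label{sec-red}

In this section $u\in W^2_2(\Omega)$ solves $Lu=f$, and no boundary condition is imposed. We assume that $f\in\DMO$ and $g\in C^{1,\DMO}$ satisfy
\[
\|f\|_{L_\infty}+\|g\|_{C^1}\le N,\qquad \omega_f+\omega_{Dg}\le N\omega\quad\text{on }(0,1/2].
\]
By interior $W^2_p$ estimates, $Du$ is locally H\"older continuous, so $A:D^2u$ locally has Dini mean oscillation. By the theorem of Dong and Kim \cite{DK}, this and $A\in\DMO$ imply $u\in C^2(\Omega)$. Put
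\[
E:=N+|u|+|Du|+|D^2u|,\qquad M_j:=\sup_{B_{\rho(z_j)/4}(z_j)}E.
\]

\begin{proposition}\label{prop-red}
We have
\begin{equation}\label{red0}
\sum_jM_j^2r_j^d\lesssim N^2+\|u\|_{W^2_2}^2.
\end{equation}
There are $U,V\in C^\infty(\Omega)$ with $V-(Bu-g)\in\Wo(\Omega)$ such that, in each $Q_j$,
\begin{gather}
|D^2u-D^2U|\lesssim\sigma(r_j)M_j,\qquad |DV|\lesssim M_j,\label{red1}\\
r_j|\cA V|+r_j^2|D\cA V|\lesssim\omega(r_j)M_j.\label{red2}
\end{gather}
Moreover, for $x\in\cN$ and $t\le r_0$,
\begin{equation}\label{red3}
|D^2U(x_t)-D^2U(x)-H_V(x,t)|\lesssim\sum_j\omega(r_j)M_jK_j(x)\min\{1,t/r_j\}.
\end{equation}
\end{proposition}

\subsection{Local approximation}
The argument of this subsection follows Wang's proof of the Schauder estimates \cite{Wa}. For a ball $Q$ with $\overline Q\subset\Omega$, write $E_Q=\sup_QE$.

\begin{lemma}\label{lem-local}
For each such ball, of radius $r$, there is $u_Q\in C^\infty(Q)$ such that $(A)_Q:D^2u_Q$ is constant and
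\begin{align}
|D^ku_Q|&\lesssim r^{2-k}\big((|D^2u|)_Q+\omega(r)E_Q\big)&&\text{in }\tfrac34Q,\ k\ge2,\label{loc1}\\
|D^k(u_Q-u_{Q'})|&\lesssim r^{2-k}\omega(r)(E_Q+E_{Q'})&&\text{in }\tfrac12Q\cap\tfrac12Q',\ k\ge0,\label{loc2}\\
|D^k(u-u_Q)|&\lesssim r^{2-k}\sigma(r)E_Q&&\text{in }\tfrac12Q,\ k\le2.\label{loc3}
\end{align}
Here $Q'$ is any other such ball of comparable radius.
\end{lemma}

\begin{proof}
Let $F_Q$ be the average over $Q$ of
\[
(A)_Q:D^2u=((A)_Q-A):D^2u+b\cdot Du+cu-f.
\]
The right side shows that $(|(A)_Q:D^2u-F_Q|)_Q\lesssim\omega(r)E_Q$. Let $u_Q$ solve $(A)_Q:D^2u_Q=F_Q$ in $Q$ with $u_Q=u$ on $\p Q$. The $L_1$ estimate dual to the maximum principle gives
\begin{equation}\label{loc4}
(|u-u_Q|)_Q\lesssim r^2\omega(r)E_Q.
\end{equation}
By Poincar\'e's inequality, $(|u-\ell|)_Q\lesssim r^2(|D^2u|)_Q$ for some affine $\ell$. Interior estimates for $u_Q-\ell$ now give \eqref{loc1}.

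A point of $\frac12Q\cap\frac12Q'$ is the center of a ball $Q''\subset\frac34Q\cap\frac34Q'$ of radius comparable to $r$. Averaging over $Q''$ shows that $|(A)_Q-(A)_{Q'}|\lesssim\omega(r)$ and $|F_Q-F_{Q'}|\lesssim\omega(r)(E_Q+E_{Q'})$. In $Q''$,
\[
(A)_{Q'}:D^2(u_Q-u_{Q'})=((A)_{Q'}-(A)_Q):D^2u_Q+F_Q-F_{Q'}.
\]
So \eqref{loc2} follows from \eqref{loc1}, \eqref{loc4}, and interior estimates.

For $y\in\frac12Q$, let $Q^l=B_{2^{-l}r}(y)$, $l\ge1$, and let $T$ be the second order Taylor polynomial of $u$ at $y$. As $l\to\infty$, we have $(|u_{Q^l}-T|)_{Q^l}=o(4^{-l})$, and the constant $(A)_{Q^l}:D^2(u_{Q^l}-T)$ tends to zero. Hence $D^ku_{Q^l}(y)\to D^ku(y)$ for $k\le2$. Summing \eqref{loc2} along $Q,Q^1,Q^2,\dots$ gives \eqref{loc3}.
\end{proof}

\subsection{Construction of $U$ and $V$}
\begin{proof}[Proof of Proposition \ref{prop-red}]
By \eqref{loc1} and \eqref{loc3}, $E(z)\le C(E)_Q+C\sigma(s)E_Q$ for $Q=B_s(z)$. Given $\overline{B_r(x)}\subset\Omega$, let $S=\sup_{z\in B_r(x)}(r-|z-x|)^dE(z)$. Take $s=\tau(r-|z-x|)$, where $\tau\le1/2$ and $C\sigma(\tau)\le2^{-d-1}$. We get $S\le C'\int_{B_r(x)}E+S/2$. Thus $M_j\lesssim(E)_{B_{\rho(z_j)/2}(z_j)}$, which implies \eqref{red0}.

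Set $U:=\sum_l\chi_lu_{Q_l}$. Let $x\in Q_j$, and choose $i$ with $x\in\frac12Q_i$. Near $x$,
\[
U=u_{Q_i}+\sum_l\chi_l(u_{Q_l}-u_{Q_i}),
\]
and all the balls involved lie in $B_{\rho(z_j)/4}(z_j)$. Abbreviate $r=r_j$ and $M=M_j$. By Lemma \ref{lem-local} and $|\tA(x)-(A)_{Q_i}|\lesssim\omega(r)$, we have at $x$
\begin{equation}\label{eq-U}
\begin{gathered}
|D^k(u-U)|\lesssim r^{2-k}\sigma(r)M\ \ (k\le2),\qquad |D^kU|\lesssim r^{2-k}M\ \ (k\ge2),\\
|\tA:D^2(D^kU)|\lesssim r^{-k}\omega(r)M\ \ (k\ge1).
\end{gathered}
\end{equation}

Let $\ell_l$ be the affine function with the same mean and mean gradient on $Q_l$ as $g$, and put $\widetilde g:=\sum_l\chi_l\ell_l$. By Poincar\'e's inequality, $(|g-\ell_l|)_{Q_l}\lesssim Nr_l\omega(r_l)$. Therefore, in $Q_j$,
\[
|\widetilde g-g|\lesssim Nr,\qquad |D\widetilde g|\lesssim N,\qquad |D^k\widetilde g|\lesssim Nr^{1-k}\omega(r)\ \ (k\ge2).
\]
Define $\widetilde\beta$ and $\widetilde\beta_0$ in the same way. They satisfy the same bounds with $N=1$. Put
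\[
V:=\widetilde\beta\cdot DU+\widetilde\beta_0U-\widetilde g.
\]
In $Q_j$ we have $|DV|\lesssim M$ and $|V-(Bu-g)|\lesssim rM$. By \eqref{red0}, the function $V-(Bu-g)$ lies in $W^1_2$ and its quotient by $\rho$ lies in $L_2$. Hence it belongs to $\Wo$.

The product rule gives
\[
D^2V=(\widetilde\beta\cdot D)D^2U+\mathcal R,\qquad r|\mathcal R|+r^2|D\mathcal R|\lesssim\omega(r)M.
\]
Since $\cA V=-\tA:D^2V-(\dv\tA)\cdot DV$, estimate \eqref{red2} follows from \eqref{eq-U} and \eqref{eq-tA}. Finally, $|\beta(x)-\widetilde\beta(x_s)|\lesssim\rho(x_s)$. Therefore
\[
\Big|\frac d{ds}D^2U(x_s)-D^2V(x_s)\Big|\lesssim\frac{\omega(r_j)M_j}{r_j}\quad\text{when }x_s\in Q_j,
\]
and \eqref{eq-time} gives \eqref{red3}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\subsection{Sufficiency}
Assume \eqref{H1}. We first check \eqref{M}, using the identity
\begin{equation}\label{eq-DG}
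H(x,t)\beta(x)=DG(x_t)-DG(x).
\end{equation}
Let $x_0\in\p\Omega$ and $R\le r_0/2$. Taking $t=R$ gives $|DG|\lesssim m(x_0,R)$ in $\Omega_{2R}(x_0)$. Hence $G\lesssim\rho\,m(x_0,R)$ in $\Omega_R(x_0)$, and \eqref{M} follows.

Let $u$ solve \eqref{eq-main}. Include $\omega_f$ and $\omega_{Dg}$ in the construction of $\omega$, and apply Proposition \ref{prop-red}. Then $V\in\Wo$, so Lemma \ref{lem-exp} gives $V=\sum_jv_j$ with $\epsi_j=C\omega(r_j)M_j$.

{\em Step 1: Boundedness.} By \eqref{red3} and Lemma \ref{lem-ray}(c),
\[
|D^2U(x)-D^2U(x_{r_0})|\lesssim\sum_j\omega(r_j)M_jK_j(x),\qquad x\in\cN.
\]
By \eqref{eq-time}, the same bound holds for $u$ and $Du$ in place of $D^2U$. Let $N_0=N+\|u\|_{W^2_2}$. By \eqref{red0}, $M_j\le C(s)N_0$ when $r_j>s$. This controls the values at $x_{r_0}$ and outside $\cN$. Now use \eqref{red1} and take the supremum over $x\in B_{\rho(z_i)/4}(z_i)$, where $K_j(x)\simeq K_j(z_i)$. For every $s>0$ we obtain
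\begin{equation}\label{eq-boot}
M_i\le C(s)N_0+(TM)_i,\qquad (TM)_i:=C\sum_{r_j\le s}\big(\omega(r_j)+\sigma(r_j)1_{j\sim i}\big)K_j(z_i)M_j.
\end{equation}
Here $j\sim i$ means that $Q_j$ meets $B_{\rho(z_i)/4}(z_i)$. This happens for a bounded number of $j$, and for these $K_j(z_i)\simeq1$.

By the first bound in \eqref{sum1}, $T$ has norm at most $C\sigma(s)$ on $\ell_\infty$. The same is true on $\ell_2$ with the weights $r_j^d$. This follows from Schur's test with the sequence $r_j^{-1/2}$, by the second bound in \eqref{sum1} and $R_j(z_i)\simeq R_i(z_j)$. Fix $s$ so that both norms are at most $1/2$. Since $T$ preserves order, iterating \eqref{eq-boot} gives $M_i\le2C(s)N_0+(T^kM)_i$. The last term tends to zero as $k\to\infty$, by \eqref{red0}. Hence $\sup_jM_j\lesssim N_0$, and $u\in W^2_\infty$.

{\em Step 2: Continuity.} Assume also \eqref{H2}. Consider the right side of \eqref{red3} and the series $\sum_j|H_{v_j}(x,t)|$. By Step 1, Lemma \ref{lem-ray}(c), and \eqref{sum1}, the terms with $r_j\le s$ contribute at most $CN_0\sigma(s)$. The other terms are finite in number. Each of them tends to zero with $t$, uniformly in $x$, by Lemma \ref{lem-ray}(b) and \eqref{H2}.

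Thus $D^2U(x_t)\to D^2U(x)$ uniformly in $\cN$ as $t\to0$. For $t>0$ the function $x\mapsto D^2U(x_t)$ is continuous on $\overline\cN$, so $D^2U\in C(\oO)$. By \eqref{red1}, $D^2u-D^2U$ tends to zero at $\p\Omega$. Hence $u\in C^2(\oO)$.

\subsection{Solvability up to finite dimensions}
To prove necessity we need a supply of solutions. The solvability theorem of \cite{DLp} assumes a small Lipschitz constant, so we use the following substitute.

\begin{lemma}\label{lem-solv}
For each $(f,g)\in Y:=L_2(\Omega)\times W^1_2(\Omega)$ there are $u\in W^2_2(\Omega)$ and $f',g'\in C^\infty(\oO)$ such that $Lu=f+f'$ in $\Omega$, $Bu=g+g'$ on $\p\Omega$, and
\[
\|u\|_{W^2_2}+\|f'\|_{C^1}+\|g'\|_{C^2}\lesssim\|(f,g)\|_Y.
\]
\end{lemma}

\begin{proof}
For $y\in\oO$, let $u'$ be the Newtonian potential solving $-A(y):D^2u'=f1_\Omega$. If $y\in\Omega$, put $S_y(f,g)=u'$. If $y\in\p\Omega$, let $v\in W^1_2(\Omega)$ solve $A(y):D^2v=0$ with $v=g-\beta(y)\cdot Du'$ on $\p\Omega$. For a small fixed $r_*$, put
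\[
S_y(f,g)(x):=u'(x)-\int_0^{r_0/2}v(x+t\beta(y))\,dt,\qquad x\in\Omega_{r_*}(y).
\]
Interior estimates give $\|\rho D^2v\|_{L_2}\lesssim\|Dv\|_{L_2}$. On each line parallel to $\beta(y)$ we use \eqref{eq-ray} and Hardy's inequality $\int_0^\infty(\int_s^\infty|F|)^2ds\le4\int_0^\infty s^2F^2ds$. It follows that $S_y:Y\to W^2_2(\Omega_{r_*}(y))$ is bounded, uniformly in $y$. Moreover $-A(y):D^2S_y(f,g)=f$, and
\[
\beta(y)\cdot DS_y(f,g)=g-v(\cdot+r_0\beta(y)/2)\quad\text{on }\p\Omega\cap B_{r_*}(y).
\]
The $W^1_2(\Omega_{r_*}(y))$ norm of the last term is at most $C\|v\|_{L_2}$.

Cover $\oO$ by finitely many balls $B^k$ with centers $y_k$ and radii at most $r<r_*/2$. We arrange that the overlap of the $2B^k$ is bounded independently of $r$, and that either $y_k\in\p\Omega$ or $2B^k\subset\Omega$. Take a subordinate partition of unity $\phi_k$ and cutoffs $\zeta_k\in C_c^\infty(2B^k)$ equal to $1$ on $B^k$. Put $u^k=S_{y_k}(\phi_kf,\phi_kg)$ and $S(f,g)=\sum_k\zeta_ku^k$. For $y_k\in\p\Omega$, let $v^k$ be the corresponding function $v$.

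By the product rule, $S(f,g)$ solves \eqref{eq-main} with data $(I+\mathcal E)(f,g)$, where $\mathcal E:Y\to Y$ is linear and
\[
\|\mathcal E(f,g)\|_Y\le o(1)\|(f,g)\|_Y+C(r)\Big(\|g\|_{L_2}+\sum_k\|u^k\|_{W^1_2}+\sum_{y_k\in\p\Omega}\|v^k\|_{L_2}\Big).
\]
The factor $o(1)$, as $r\to0$, is a multiple of the oscillation of $A$ and $\beta$ on the balls $2B^k$. Fix $r$ so that it is at most $1/2$. The seminorm in parentheses is compact on $Y$. Hence $I+\tau\mathcal E$ is semi-Fredholm for all $\tau\in[0,1]$, and so $I+\mathcal E$ is Fredholm of index zero. Since smooth pairs are dense in $Y$, its range has a finite-dimensional complement consisting of smooth pairs. The lemma follows from the open mapping theorem.
\end{proof}

\subsection{Necessity}
Assume that \eqref{eq-main} is $C^{1,1}$-regular, so that \eqref{est-closed} holds. Fix $\phi\in C_c^\infty(B_4\setminus\overline{B_1})$ with $0\le\phi\le1$ and $\phi=1$ on $B_3\setminus B_2$. For $x_0\in\p\Omega$ and small $R$, let $g_R(x)=R\,\phi((x-x_0)/R)$. Then $\|g_R\|_{W^1_2}\lesssim R^{d/2}$. Also $\omega_{Dg_R}(r)\lesssim\min\{r/R,(R/r)^d\}$, so $\|g_R\|_{C^{1,\DMO}}\lesssim1$.

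Lemma \ref{lem-solv} and \eqref{est-closed} give $u$ with $Lu=f'$, $Bu=g_R+g'$, and
\[
\|u\|_{W^2_2}+\|f'\|_{C^1}+\|g'\|_{C^2}\lesssim R^{d/2},\qquad \|u\|_{W^2_\infty}\lesssim1.
\]
Apply Proposition \ref{prop-red} to $u,f',g'$ with $N=CR^{d/2}$. We get
\begin{equation}\label{eq-Mtest}
M_j\lesssim1,\qquad\sum_jM_j^2r_j^d\lesssim R^d,\qquad |DV|\lesssim1,\qquad V=g_R\ \text{ on }\p\Omega.
\end{equation}
Let $w$ solve $\cA w=0$ in $\Omega$ with $w=g_R$ on $\p\Omega$. By Lemma \ref{lem-exp},
\begin{equation}\label{eq-wV}
w=V-\sum_jv_j,\qquad\epsi_j=C\omega(r_j)M_j.
\end{equation}
We have $0<w<R$. Apply the first bound in \eqref{BHP} to $R-w$ at a boundary point whose distance from $x_0$ is $5R/2$, and then use a Harnack chain. This gives $w(z)\simeq R$ whenever $|z-x_0|\lesssim R\simeq\rho(z)$. Hence $q:=w/G$ satisfies
\begin{equation}\label{eq-wq}
q\simeq\frac1{m(x_0,R)},\qquad\cD q\lesssim\frac{(\rho/R)^\alpha}{m(x_0,R)}\quad\text{in }\Omega_{\kappa R}(x_0).
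\end{equation}

{\em Step 1: Proof of \eqref{M}.} Let $r\le\kappa R$, and take $x\in\Omega_r(x_0)$ with $\rho(x)\simeq r$. Since $V(x_0)=0$, we have $|V(x)|\lesssim r$. Divide \eqref{eq-wV} by $G(x)$ and use \eqref{eq-shell}, \eqref{sum2}, and \eqref{eq-Mtest}. With $t$ dyadic, we obtain
\[
\frac1{m(x_0,R)}\lesssim\frac1{m(x_0,r)}+\sum_{\rho(x)\le t\le R}\frac{\omega(t)}{m(x_0,t)}+\sum_{R<t\le1}\frac{\sigma(t)(R/t)^{d/2}}{m(x_0,t)}.
\]
The first sum is at most $C\sigma(R)\sup_{r\le t\le R}1/m(x_0,t)$. By \eqref{m2} and $d\ge2$, the second is at most
\[
\frac C{m(x_0,R)}\sum_{R<t\le1}\sigma(t)(R/t)^\alpha,
\]
and this last sum tends to zero with $R$. Lemma \ref{lem-absorb} gives \eqref{M}.

{\em Step 2: Proof of \eqref{H1}.} Lemma \ref{lem-ray} is now available. If $[x,x_t]\subset\Omega_{\kappa R}(x_0)$, then its part (a), \eqref{eq-wV}, and \eqref{eq-wq} give
\begin{equation}\label{eq-key}
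\frac{|H(x,t)|}{m(x_0,R)}\lesssim(t/R)^\alpha+|H_V(x,t)|+\sum_j|H_{v_j}(x,t)|.
\end{equation}
By \eqref{red1} and \eqref{red3}, $|H_V|\lesssim1$. By \eqref{eq-Mtest}, $M_j\lesssim R^{d/4}$ when $r_j>\sqrt R$. So \eqref{sum1} yields
\begin{equation}\label{eq-small}
\sum_j\epsi_jK_j(x)\lesssim\sigma(\sqrt R)+R^{d/4}=:\theta(R)\qquad\text{for all }x\in\oO.
\end{equation}
Given $x$ and $t$ with $\rho(x)+t$ small, let $x_0$ be a boundary point nearest to $x$. Let $R=C_1(\rho(x)+t)$, with $C_1$ so large that \eqref{eq-key} applies. Then $m(x_0,R)\simeq m(x_t)$, and Lemma \ref{lem-ray}(c) gives
\[
|H(x,t)|/m(x_t)\lesssim1+\theta(R)Z(x).
\]
By Lemma \ref{lem-ray}(d), $Z(x)\le C(R_*)+C\theta(C_1R_*)Z(x)$ for all small $R_*$. Since $Z(x)$ is finite, a suitable choice of $R_*$ proves \eqref{H1}.

{\em Step 3: Proof of \eqref{H2}.} Now assume $C^2$-regularity. Fix $x_0\in\p\Omega$ and set
\[
H_0:=\limsup_{x\to x_0,\ t\to0}|H(x,t)|,\qquad m_0:=\inf_{0<r\le1}m(x_0,r).
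\]
By compactness it suffices to show that $H_0=0$. By \eqref{H1} and \eqref{M} we have $H_0\lesssim m_0$, so we may assume $m_0>0$.

Fix $R$. Since $u\in C^2(\oO)$, \eqref{red1} gives $D^2U\in C(\oO)$. Then \eqref{red3} shows that $H_V(x,t)\to0$ uniformly as $t\to0$. Let $x\to x_0$ and $t\to0$ in \eqref{eq-key}. The tails of the series are uniformly small by Lemma \ref{lem-ray}(c) and \eqref{sum1}, so we may apply Lemma \ref{lem-ray}(b) term by term. Using \eqref{eq-small}, we get
\[
\frac{H_0}{m(x_0,R)}\lesssim\theta(R)\frac{H_0}{m_0}.
\]
By \eqref{M}, $m(x_0,R)\lesssim m_0$ for all sufficiently small $R$. Letting $R\to0$ gives $H_0=0$. Theorem \ref{thm-main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor-plane}]
We have seen that \eqref{H1} implies \eqref{M}. By \eqref{eq-DG}, \eqref{H2} implies $G\in C^1(\oO)$.

Conversely, assume \eqref{M}. A symmetric $2\times2$ matrix $X$ with $X\beta=0$ is a multiple of $\beta^\perp\otimes\beta^\perp$. So the linear map $X\mapsto(X\beta,\tA:X)$ is invertible, and its inverse depends smoothly on $(\tA,\beta)$. Also $|\tA:D^2G|\lesssim m\,\omega(\rho)/\rho$. Therefore, at $x_s$,
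\[
D^2G=T(s)\frac d{ds}\big(DG(x_s)-DG(x)\big)+O\big(m\,\omega(\rho)/\rho\big),
\]
where the linear maps $T(s)$ satisfy $|T|\lesssim1$ and $|T'|\lesssim\omega(\rho)/\rho$. Integration by parts gives
\[
|H(x,t)|\lesssim|DG(x_t)-DG(x)|+m(x_t)\big(\sigma(\rho(x)+t)-\sigma(\rho(x))\big).
\]
Since $|DG|\lesssim m$, this proves \eqref{H1}. It also proves \eqref{H2} if $G\in C^1(\oO)$.
\end{proof}

\section{Dini-Convex Domains}\label{sec-convex}

Let $\Omega$ be Dini-convex, and include $\omega_\Omega$ in the construction of $\omega$. We work near a boundary point, taken as the origin, where $\Omega=\{x_d>\varphi(x')\}$. Primes refer to $\bR^{d-1}$. All centers $x'$ and radii below are small, and constants may depend on the chart.

\subsection{An almost concave regularized distance}
For each ball $B'_s(x')$ there is a convex function $\varphi_c$ with
\begin{equation}\label{eq-convex}
|\varphi-\varphi_c|\lesssim s\,\omega(s)\quad\text{in }B'_s(x');
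\end{equation}
compare \cite{ZZ}. To see this, let $y'\in B'_s(x')$, and take a minimizing $\nu$ in the definition of $\omega_\Omega(Cs)$ at $(y',\varphi(y'))$. Since $\Omega$ contains a vertical cone at this point, $-\nu_d\gtrsim1$ for small $s$. So the plane through this point orthogonal to $\nu$ is the graph of an affine function $\ell_{y'}$, and $\ell_{y'}\le\varphi+Cs\,\omega(s)$ in $B'_s(x')$. Take $\varphi_c=\sup_{y'}\ell_{y'}$.

Let $\eta\in C_c^\infty(B_1')$ be radial, nonincreasing, constant on $B'_{1/2}$, and of integral one. Put $\eta_t=t^{1-d}\eta(\cdot/t)$ and
\[
\Phi(x',t):=\eta_t*\varphi(x'),\qquad\gamma(x',t):=t\Delta'\Phi(x',t)+C_0\,\omega(t).
\]
Below, $D^k\Phi$ includes derivatives in $t$.

\begin{lemma}\label{lem-gamma}
If $C_0$ is large, then $\omega(t)\le\gamma(x',t)\lesssim1$ and $tD^2\Phi\ge-C\omega(t)I$. Moreover, if $B'_t(y')\subset B'_{s/2}(x')$ and $s\lesssim t$, then
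\begin{equation}\label{eq-gamma}
\gamma(y',t)+t|D^2\Phi(y',t)|+t^2|D^3\Phi(y',t)|\lesssim\gamma(x',s).
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi$ is Lipschitz, $t^{k-1}|D^k\Phi|\lesssim1$ for $k\ge1$. Take $\varphi_c$ from \eqref{eq-convex}. The function $\Phi_c(y',t)=\int\varphi_c(y'+tz)\eta(z)\,dz$ is convex in $(y',t)$. When $B_t'(y')\subset B_s'(x')$ and $t\simeq s$, we have $t^{k-1}|D^k(\Phi-\Phi_c)|\lesssim\omega(s)$ at $(y',t)$. This gives the lower bound on $D^2\Phi$. For large $C_0$ it also gives
\[
\gamma(x',s)\ge s\Delta'\Phi_c(x',s)+\omega(s).
\]
The second derivatives of $\Phi_c$ are sums of convolutions of entries of $D^2\varphi_c$ with kernels $(p\eta)_t$, where $p$ is a polynomial. These entries are measures dominated by $\Delta'\varphi_c$. Hence, for $k=2,3$ and $B'_t(y')\subset B'_{s/2}(x')$,
\[
t^{k-1}|D^k\Phi_c(y',t)|\lesssim s^{2-d}(\Delta'\varphi_c)\big(B'_{s/2}(x')\big)\lesssim s\Delta'\Phi_c(x',s).\qedhere
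\]
\end{proof}

Following Lieberman \cite{L85}, let $a=1+\|D\varphi\|_{L_\infty}$ and define $\psi$ by
\[
X(x',t):=(x',\Phi(x',t)+at),\qquad\psi(X(x',t))=t.
\]
Since $1\le\p_t\Phi+a\le2a$, the map $X$ is bi-Lipschitz. Thus $\psi\simeq\rho$ and $|D\psi|\lesssim1$ near the origin. Differentiating twice gives
\[
(\p_t\Phi+a)D^2\psi=-(DX)^{-T}\,D^2\Phi\,(DX)^{-1}.
\]
Hence $|D^2\psi|\simeq|D^2\Phi|$ and $\rho D^2\psi\le C\omega(\rho)I$. We differentiate once more, and we apply the ellipticity of $\tA$ to the nonnegative matrix $C\omega(\rho)I-\rho D^2\psi$. At $X(x',t)$ this gives
\begin{gather}
\rho|\cA\psi|+\rho^2|D\cA\psi|\lesssim t|D^2\Phi|+t^2|D^3\Phi|+\omega(t),\label{psi1}\\
\rho\,\cA\psi+C\omega(t)\gtrsim\rho|D^2\psi|+\omega(t)\gtrsim\gamma(x',t).\label{psi2}
\end{gather}

Let $\zeta\ge0$ be a smooth cutoff with small support, equal to $1$ near the origin. Apply Lemma \ref{lem-exp} to $v=\zeta\psi$ and $h=\cA(\zeta\psi)$, with
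\[
\epsi_j:=\omega(r_j)+\sup_{Q_j}(r_j|h|+r_j^2|Dh|)\lesssim1.
\]
Then $q:=\zeta\psi/G=\sum_jq_j$. Since $h=\zeta\cA\psi+O(1)$, \eqref{psi2} gives $r_jh+C_2\,\omega(r_j)\ge0$ on every $Q_j$ if $C_2$ is large. By the maximum principle,
\[
p_j:=q_j+C_2\,\omega(r_j)P_j\ge0.
\]
Given $(x',t)$, choose $j=j(x',t)$ with $X(x',4t)\in Q_j$. We take the Whitney parameter $\epsi_0$ so small that $|y'-x'|\le t/2$ and $|\psi(y)-4t|\le t$ for all $y\in Q_j$. Then the indices $j(x',2^{-k}t)$, $k\ge0$, are distinct. By \eqref{psi2} and \eqref{eq-gamma}, we have $r_jh+C_2\omega(r_j)\gtrsim\gamma(x',s)$ on $Q_j$ for all $s\in[t/2,t]$. Hence
\begin{equation}\label{eq-pj}
p_j\gtrsim P_j\int_{t/2}^t\gamma(x',s)\frac{ds}s\quad\text{on }\oO,\qquad j=j(x',t).
\end{equation}

\subsection{Estimates for $G$}

\begin{lemma}\label{lem-M}
Condition \eqref{M} holds.
\end{lemma}

\begin{proof}
Let $x_0\in\p\Omega$ be near the origin and let $R$ be small. Let $w$ solve $\cA w=0$ in $\Omega_R(x_0)$ with $w=\psi$ on the boundary of this set. Near $x_0+Re_d$ we have $\psi\simeq R$. By the boundary H\"older estimate there and Harnack's inequality along the vertical segment, $w(x_0+\kappa Re_d)\gtrsim R$. So \eqref{BHP} gives $w/G\gtrsim1/m(x_0,R)$ in $\Omega_{\kappa R}(x_0)$. On the other hand, the maximum principle gives
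\[
w\le\psi+C_2\sum_{Q_j\cap B_R(x_0)\ne\emptyset}\omega(r_j)W_j.
\]
Divide by $G$ at a point $x\in\Omega_r(x_0)$ with $\rho(x)\simeq r\le\kappa R$. The indices in the sum have $R_j(x)\lesssim R$. Thus \eqref{eq-shell} and \eqref{sum2} give the hypothesis of Lemma \ref{lem-absorb} with $\theta=\sigma$. Finitely many charts cover $\p\Omega$.
\end{proof}

Fix a small $t_0$. For $|x'|\le t_0$, write $\xi=(x',\varphi(x'))$ and $q(x',t)=q(X(x',t))$, so that $q(x',t)\simeq1/m(\xi,t)$. For $\vartheta\in\{0,\alpha\}$ and $0<r\le t_0$, define
\[
S_\vartheta(x',r):=r^\vartheta+\int_r^{t_0}(r/t)^\vartheta\gamma(x',t)q(x',t)\frac{dt}t.
\]

\begin{lemma}\label{lem-S}
We have $q(x',r)\simeq S_0(x',r)$. If $|y-\xi|\lesssim\rho(y)\simeq r$, then
\begin{gather}
\sum_j\epsi_j\big(r/R_j(y)\big)^\vartheta P_j(y)\lesssim S_\vartheta(x',r),\label{eq-S}\\
r|D^2G(y)|\lesssim S_\alpha(x',r)/S_0(x',r)^2.\label{eq-D2G}
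\end{gather}
\end{lemma}

\begin{proof}
We first show that for some $C_3$ and all $t\le t_0$,
\begin{equation}\label{eq-Carl}
\sum_{R_j(\xi)\le t}\epsi_jr_j^d\lesssim t^d\gamma(x',s)\qquad\text{for all }s\in[C_3t,2C_3t].
\end{equation}
Consider the terms with $\tau/2<r_j\le\tau$, where $\tau\le t$ is dyadic. By \eqref{psi1} and \eqref{eq-gamma}, there is $C_4$ such that $\epsi_j\lesssim\gamma(y',C_4\tau)$ for all $y'\in B'_\tau(z_j')$. These balls have bounded overlap and lie in $B'_{2t}(x')$. So these terms contribute at most $C\tau t^{d-1}(\eta_{4t}*\gamma(\cdot,C_4\tau))(x')$. Since convolutions commute,
\begin{align*}
(\eta_{4t}*\gamma(\cdot,C_4\tau))(x')&=C_4\tau\,(\eta_{C_4\tau}*\Delta'\Phi(\cdot,4t))(x')+C_0\,\omega(C_4\tau)\\
&\lesssim(\tau/t)\,\gamma(x',s)+\omega(\tau).
\end{align*}
Here we used \eqref{eq-gamma} with $C_3=2(C_4+4)$. Summing over $\tau$ and using \eqref{eq-slow} proves \eqref{eq-Carl}.

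Next, $R_j(y)\simeq R_j(\xi)+r$. Group the terms of \eqref{eq-S} according to $t/2<R_j(\xi)+r\le t$, with $t\ge r$ dyadic. If $2C_3t\le t_0$, then by \eqref{eq-PM} and \eqref{eq-Carl} the group contributes at most
\[
C\int_{C_3t}^{2C_3t}(r/s)^\vartheta\gamma(x',s)q(x',s)\frac{ds}s.
\]
The remaining terms have $R_j(y)\gtrsim1$ and $\epsi_jP_j(y)\lesssim r_j^d$, so they contribute at most $Cr^\vartheta$. This proves \eqref{eq-S}. By \eqref{eq-qj}, it follows that $q(y)\lesssim S_0$ and $\cD q(y)\lesssim S_\alpha$.

For the lower bound on $q$, take $y=X(x',r)$. By \eqref{M}, \eqref{eq-PM}, and \eqref{sum1}, we have $q(y)\gtrsim1$ and $\sum_j\omega(r_j)P_j(y)\lesssim1/m(y)\simeq q(y)$. Hence $1+\sum_jp_j(y)\lesssim q(y)$. For $t=2^{-k}t_0\ge r$ and $j=j(x',t)$, \eqref{eq-P} gives $P_j(y)\simeq q(x',t)$. Summing \eqref{eq-pj} over these $t$ yields $S_0(x',r)\lesssim q(x',r)$.

Finally, let $y$ be as in the statement, with $y\in Q_j$. Differentiating $\psi=qG$ twice gives $\rho|D^2G|\lesssim m\rho|D^2\psi|+m^2\cD q$. By \eqref{psi2}, \eqref{eq-P}, and \eqref{eq-S}, at $y$ we have
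\[
\rho|D^2\psi|\lesssim\epsi_j\lesssim m\,\epsi_jP_j\lesssim mS_\alpha.
\]
Since $m(y)\simeq1/S_0(x',r)$, \eqref{eq-D2G} follows.
\end{proof}

Let
\[
\Lambda(x',r):=\int_r^{t_0}\gamma(x',t)\frac{dt}t.
\]
This function is continuous for $r>0$, and it increases to $\Lambda(x',0)\in(0,\infty]$ as $r\downarrow0$. In particular, $\Lambda(\cdot,0)$ is lower semicontinuous.

\begin{lemma}\label{lem-J}
There is $c_1>0$ such that $\Lambda(\cdot,0)$ is the sum of $c_1J_\varphi$ and a finite continuous function.
\end{lemma}

\begin{proof}
Write $D\eta(z)=-z\,\widehat\eta(z)$. Then $\widehat\eta\ge0$ is smooth, radial, and supported in $\{1/2\le|z|<1\}$. Put
\[
\Theta(t):=\frac12\int\big(\varphi(x'+tz)+\varphi(x'-tz)-2\varphi(x')\big)\widehat\eta(z)\,dz.
\]
Then $\Theta'(t)=t\Delta'\Phi(x',t)$, and $-Ct\omega(t)\le\Theta(t)\le Ct$ by \eqref{eq-convex}. Integration by parts gives
\[
\int_r^{t_0}\Delta'\Phi\,dt=\frac{\Theta(t_0)}{t_0}-\frac{\Theta(r)}r+\int_r^{t_0}\frac{\Theta(t)}{t^2}\,dt.
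\]
As $r\to0$, both integrals have limits in $(-\infty,\infty]$, and the limits are finite together. In the finite case $\Theta(r)/r$ has a limit, which must be zero. By Fubini's theorem,
\[
\int_0^{t_0}\frac{\Theta(t)}{t^2}\,dt=\frac12\int\big(\varphi(x'+h)+\varphi(x'-h)-2\varphi(x')\big)\int_0^{t_0}\widehat\eta(h/t)\frac{dt}{t^{d+1}}\,dh.
\]
For $|h|\le t_0/2$ the inner integral is a positive multiple of $|h|^{-d}$. For larger $|h|$ it is bounded, and it vanishes for $|h|\ge t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-convex}}
Put $\mu:=1/S_0$. We omit $x'$ from the notation when it is fixed. By Lemma \ref{lem-S},
\begin{equation}\label{eq-mu}
r\p_r\mu=\mu^2\gamma q\simeq\gamma\mu,\qquad\text{and hence}\qquad e^{-C\Lambda}\le\mu\le e^{-\Lambda/C}.
\end{equation}

{\em Step 1: Condition \eqref{H1} holds.} Let $x=(x',x_d)\in\Omega$ be near the origin, and let $R=\rho(x)+t$ be small. Since $\mu$ is increasing, \eqref{eq-D2G}, Fubini's theorem, and \eqref{eq-mu} give
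\begin{equation}\label{eq-Hmu}
\begin{split}
|H(x,t)|\lesssim\int_0^R\mu(r)^2S_\alpha(r)\frac{dr}r&\lesssim\int_0^R\mu^2\gamma q\,\frac{ds}s+\mu(R)^2S_\alpha(R)\\
&=\mu(R)-\mu(0)+\mu(R)^2S_\alpha(R).
\end{split}
\end{equation}
As $S_\alpha\le S_0$, the right side is at most $2\mu(R)\simeq m(x_t)$. A finite covering of $\p\Omega$ and Lemma \ref{lem-ray}(d) give \eqref{H1}. By Theorem \ref{thm-main}, the problem is $C^{1,1}$-regular.

{\em Step 2: Continuity of $J_\varphi$ implies \eqref{H2}.} We have
\[
\mu(R)^2S_\alpha(R)\le R^\alpha+\int_R^{t_0}(R/s)^\alpha\p_s\mu\,ds\le2R^{\alpha/2}+\mu(\sqrt R)-\mu(0).
\]
Also, by \eqref{eq-mu},
\[
\mu(r)-\mu(0)\lesssim\int_0^r\gamma e^{-\Lambda/C}\frac{ds}s\lesssim e^{-\Lambda(r)/C}-e^{-\Lambda(0)/C}.
\]
Suppose that $J_\varphi$ is continuous at $0$. By Lemma \ref{lem-J}, so is $\Lambda(\cdot,0)$. Then \eqref{eq-Hmu} gives, for every fixed $r>0$,
\[
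\limsup_{x\to0,\ t\to0}|H(x,t)|\lesssim e^{-\Lambda(0,r)/C}-e^{-\Lambda(0,0)/C}.
\]
The right side tends to zero with $r$. If this argument applies at every boundary point, \eqref{H2} follows by compactness.

{\em Step 3: \eqref{H2} implies continuity of $J_\varphi$ in every chart.} We show that $\Lambda(\cdot,0)$ is continuous at $0$. By lower semicontinuity we may assume $\Lambda(0,0)<\infty$. Then $G(X(0,t))/t$ is bounded below, by \eqref{eq-mu} and Lemma \ref{lem-S}. By \eqref{H2} and \eqref{eq-DG}, $G\in C^1(\oO)$. So $D_dG>0$ in a neighborhood of the origin.

From now on we stay in a small such neighborhood, and constants may depend on it. Since $D\varphi=-D_{x'}G/D_dG$ a.e., we have $\varphi\in C^1$. As $\eta$ is even, $\Phi(x',t)=\varphi(x')+o(t)$. Therefore
\[
\lim_{t\to0}q(x',t)=\frac1{a\,D_dG(\xi)}.
\]
By $m\gtrsim|DG|$ and \eqref{M}, we have $m(y,R)\simeq1$ for $\rho(y)\le R\le1$. Hence $P_j(y)\simeq K_j(y)m(z_j)\lesssim K_j(y)$. In particular, $P_j(X(x',t))\lesssim P_j(\xi)$. Moreover $\sum_j\epsi_jP_j(\xi)<\infty$, by \eqref{eq-S} and Fatou's lemma. Dominated convergence now gives
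\[
\sum_jq_j(\xi)=\frac1{a\,D_dG(\xi)},
\]
which is continuous in $\xi$. The series $\sum_j\omega(r_j)P_j(\xi)$ converges uniformly by \eqref{sum1}.

Thus $\sum_jp_j(\xi)$ is a series of nonnegative continuous functions with a continuous sum. By Dini's theorem, it converges uniformly for $\xi\in\p\Omega$ near the origin. For $j=j(x',t)$ we have $P_j(\xi)\simeq1$, so \eqref{eq-pj} gives
\[
\Lambda(x',0)-\Lambda(x',r)\lesssim\sum_{r_j\le Cr}p_j(\xi)\longrightarrow0\quad\text{as }r\to0,
\]
uniformly for $x'$ near $0$. Hence $\Lambda(\cdot,0)$ is continuous at $0$. In view of Lemma \ref{lem-J} and Theorem \ref{thm-main}, the proof is complete.\qed

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
Let $\varphi\in C^{1,\DMO}$, and include $\omega_{D\varphi}$ in the construction of $\omega$. Let $\ell_{x',r}$ be the affine function with the same mean and mean gradient on $B'_r(x')$ as $\varphi$. Poincar\'e's inequality gives $(|\varphi-\ell_{x',r}|)_{B'_r(x')}\lesssim r\omega(r)$. For $y'\in B'_{r/2}(x')$, we compare $\ell_{x',r},\ell_{y',r/2},\ell_{y',r/4},\dots$ and obtain
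\[
|\varphi(y')-\ell_{x',r}(y')|\lesssim\sum_{k\ge0}2^{-k}r\,\omega(2^{-k}r)\lesssim r\,\omega(r).
\]
So the epigraph of $\varphi$ satisfies the Dini-convexity condition. Also, the integrand of $J_\varphi$ is bounded by $C|h|^{1-d}\omega(|h|)$, so $J_\varphi$ is finite and continuous.

Now let $\varphi=\max_k\varphi_k$. Each boundary point lies on the graph of some $\varphi_k$, and locally $\Omega$ lies above that graph. Hence $\Omega$ is Dini-convex. If only one $\varphi_k$ attains the maximum at $x'$, then $J_\varphi$ is continuous near $x'$. Otherwise, for almost every direction $e$,
\[
\lim_{t\downarrow0}\frac{\varphi(x'+te)+\varphi(x'-te)-2\varphi(x')}t=\max_kD_e\varphi_k(x')-\min_kD_e\varphi_k(x')>0,
\]
where $k$ runs over the indices attaining the maximum. Then $J_\varphi(x')=+\infty$, and $J_\varphi$ is continuous at $x'$ by lower semicontinuity. Theorem \ref{thm-convex} applies.
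\end{proof}

\begin{example}\label{ex-plane}
Let $d=2$ and let $\varphi$ be convex. Fubini's theorem shows that, up to a continuous function,
\[
J_\varphi(x)=2\int\log\frac1{|x-y|}\,\varphi''(dy),
\]
where the integral is taken over the chart. So a convex plane domain is $C^2$-regular exactly when this logarithmic potential is continuous with values in $(-\infty,\infty]$.

For $\varphi(x)=|x|/\log(1/|x|)$ the potential is infinite at $0$, and finite and continuous elsewhere. This gives a $C^2$-regular domain which is $C^1$ but not $C^{1,\DMO}$. Next, let
\[
\varphi''=\sum_{k\ge2}k^{-2}|I_k|^{-1}1_{I_k},\qquad I_k=[1/k,\,1/k+e^{-k^3}].
\]
The potential is finite at $0$ and is at least $k$ at $1/k$. This gives a convex $C^1$ domain in which, for every $L$ and $B$, all solutions with $f\in\DMO$ and $g\in C^{1,\DMO}$ have bounded second derivatives, but some are not in $C^2(\oO)$.
\end{example}

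\begin{example}\label{ex-cone}
Let $\varphi(x')=(x_1^2-x_2^2)/|x'|$. Let $\Omega\subset\bR^3$ coincide with the cone $\{x_3>\varphi(x')\}$ near the origin and be smooth elsewhere. Take $A=\tA$ constant, and let $\nu$ be the degree of the positive homogeneous solution in the cone that vanishes on its boundary. By \eqref{BHP}, the Hopf lemma, and Schauder estimates in dyadic annuli,
\[
m(x)\simeq|x|^{\nu-1},\qquad|D^2G(x)|\lesssim|x|^{\nu-2}\quad\text{near }0.
\]
Since $|x_s|\simeq|x|+s$, conditions \eqref{H1} and \eqref{H2} hold if $\nu>1$. If $\nu<1$, then \eqref{M} fails, and so does \eqref{H1}.

Both cases occur. For $A=\operatorname{diag}(1,\epsi^2,1)$, a linear change of variables gives the Laplacian in $\{y_3>\varphi(y_1,\epsi y_2)\}$. As $\epsi\to0$, this cone tends to $\{y_3>|y_1|\}$. So for small $\epsi$ its spherical cross-section has smaller area than a hemisphere, and $\nu>1$ by the Faber--Krahn inequality on the sphere. For $A=\operatorname{diag}(\epsi^2,1,1)$, the transformed cones eventually contain each compact subset of the wedge $\{y_3>-|y_2|\}$, whose degree is $2/3$. The variational characterization of the first eigenvalue then gives $\nu<1$ for small $\epsi$. Thus, in the same domain and for every $B$, the first problem is $C^2$-regular and the second is not $C^{1,1}$-regular.
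\end{example}

\end{document}
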